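\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\x}{\mathbf x}
\newcommand{\M}{\mathcal M}
\newcommand{\Hit}{\mathcal H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Hitting-sets for ROABP without basis isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrawal, Gurjar, Korwar and Saxena constructed a $\poly(n,w,\delta)^{\log n}$-time
hitting set for read-once oblivious arithmetic branching programs (ROABP) with $n$
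variables, width $w$, individual degree $\delta$ and unknown variable order. Their
proof isolates a basis among the coefficients of a matrix polynomial. We give a
shorter proof, valid over every field, which only counts monomials of the polynomial
being tested. Restrict its minimum weight monomials to an interval of layers. If the
resulting pieces have distinct weights, then there are at most $w^2$ of them, because
they index a triangular matrix of rank at most $w^2$. Applying this to intervals of
length $1,2,4,\dots$ leaves a single monomial.
\end{abstract}

\section{Introduction}

In \emph{polynomial identity testing} one is given a compact description of a
polynomial and has to decide whether the polynomial is zero. Evaluation at a random
point solves the problem \cite{Sch80}, and the challenge is to remove the randomness.
A \emph{whitebox} test may read the description. A \emph{blackbox} test may only ask
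for values, so it amounts to a \emph{hitting set}: a list of points on which no
nonzero polynomial of the class vanishes identically.

We study \emph{read-once oblivious arithmetic branching programs} (ROABP). Such a
program of width $w$ multiplies $n$ matrices of size $w\times w$, each depending on
its own variable, and outputs a linear combination of the entries of the product.
The order of the variables in the product is not revealed to a blackbox test, unless
we speak of \emph{known order}.

Raz and Shpilka \cite{RS05} found a polynomial time whitebox test for this model.
Forbes and Shpilka \cite{FS13} obtained a quasi-polynomial hitting set for known
order. Forbes, Saptharishi and Shpilka \cite{FSS14} handled unknown order, at a cost
exponential in the individual degree. Agrawal, Gurjar, Korwar and Saxena
\cite{AGKS15} then proved the following, which is their main theorem.

\begin{theorem}[\cite{AGKS15}]\label{thm:main}
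Over any field, the $n$-variate polynomials of individual degree at most $\delta$
computed by width-$w$ ROABPs of unknown order have a hitting set that can be
generated in time $\poly(n,w,\delta)^{\log n}$.
\end{theorem}

\begin{remark}
The theorem is extended in \cite{AGKS15} to layers that are sparse polynomials in
disjoint sets of variables. Section~\ref{sec:main} proves this general version.
\end{remark}

Their method, \emph{basis isolation}, was later carried over to circuits with
restricted parse trees \cite{ST18}. Guo and Gurjar \cite{GG20} refined the
construction and improved the bound for small width. Very recently, polynomial size
hitting sets were found for noncommutative formulas and branching programs, using
matrix points, and for polynomials with few partial derivatives in characteristic
zero \cite{BLM26,OAI26}. These results concern other classes. To our knowledge, the
existing proofs of Theorem~\ref{thm:main} all rest on basis isolation.

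Our contribution is a proof that does not. Give weights to the variables, consider the
lightest monomials of the output polynomial $C$, and restrict them to an interval of
layers. Suppose that the resulting pieces have distinct weights. If no cancellation
occurred in the program, there could be at most $w^2$ pieces: a lightest path must
use the lightest piece available between the vertices where it enters and leaves the
interval. Cancellation destroys this argument, since the lightest paths may contribute
nothing to $C$. We show that its conclusion is still true (Lemma~\ref{lem:pieces}).
So an interval of twice the length has at most $w^4$ pieces. These are few enough to
be separated by one more small weight function, and we repeat.

For comparison, the proof in \cite{AGKS15} works with the matrix coefficients of the
product of the layers. It builds a greedy basis for every block in every round, and
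checks that dependence on lighter coefficients survives multiplication and the later
rounds. It then chains these dependencies into an isolated basis, and finally
extracts a monomial of $C$ from that basis. Lemma~\ref{lem:pieces} replaces all of
these steps. We choose no bases and carry no linear dependencies between rounds. The
only thing carried is a bound on the size of some sets of monomials.

The ingredients have earlier sources. The $\log n$ rounds of weights, with decreasing
precedence and doubling blocks, are those of \cite{AGKS15}. Shrinking the set of
minimum weight objects in rounds is familiar from the isolation of matchings
\cite{FGT16} and of paths \cite{KT16,vMP19}. The rank bound is Nisan's \cite{Nis91}.
The closest precedent for Lemma~\ref{lem:pieces} is a step in the known-order
construction of Gurjar, Korwar and Saxena \cite[proof of Lemma~3.2]{GKS17}. They use
triangularity to show that a bivariate width-$w$ ROABP has at most $w$ monomials of
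top degree. What we add is that the same reasoning applies to any interval and any
weights, and that it then drives the whole unknown-order induction.

\section{Preliminaries}

\paragraph{Hitting Set.}
A set $\Hit$ of points \emph{hits} a polynomial if the polynomial is nonzero at some
point of $\Hit$. It is a hitting set for a class if it hits every nonzero member. As
usual, when the field $\F$ is too small, the points may lie in an extension field.
This cannot be avoided, since $x^q-x$ has width $1$ and vanishes on $\F_q$.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\Zp=\{0,1,2,\dots\}$ and $\x=\{x_1,\dots,x_n\}$. We
assume $n\ge2$ and $\delta\ge1$, and logarithms are to base $2$. The coefficient of a
monomial $m$ in a polynomial $C$ is $\coef_C(m)$. We call $m$ a \emph{monomial of $C$}
if this coefficient is nonzero.

A \emph{weight function} is a map $u\colon\x\to\Zp^k$ for some $k\ge0$. It extends to
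monomials by $u(\prod_i x_i^{e_i})=\sum_i e_i\,u(x_i)$. Weights are compared
lexicographically, so adding the same weight to both sides preserves a strict
inequality. We say that $u$ \emph{separates} a set of monomials if it is injective
on that set. For $v\colon\x\to\Zp$, the weight function $(u,v)$ is obtained by
appending $v$ to $u$ as a last coordinate.

\subsection{Arithmetic Branching Programs}

An \emph{$s$-sparse-factor ROABP} of width $w$ is an expression
\[
  C(\x)=S^{\top}D_1(\x_1)\,D_2(\x_2)\cdots D_d(\x_d)\,T .
\]
Here $S,T\in\F^w$, and $\x_1,\dots,\x_d$ partition $\x$ into nonempty sets, so
$d\le n$. Each \emph{layer} $D_j$ is a $w\times w$ matrix over $\F[\x_j]$ whose
entries together use at most $s$ monomials. The partition is unknown to the test. An
ordinary ROABP of individual degree $\delta$ is the case where each $\x_j$ is a
single variable and $s=\delta+1$.

An \emph{interval} is a nonempty set $I\subseteq[d]$ of consecutive indices, and
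$\x_I=\bigcup_{j\in I}\x_j$. The \emph{piece} $m_I$ of a monomial $m$ is obtained by
setting the variables outside $\x_I$ to $1$. For a set $\M$ of monomials, put
$\M_I=\{m_I\mid m\in\M\}$.

\subsection{Kronecker Map}

We use a standard variant of the Kronecker map, as in Klivans and Spielman
\cite{KS01}. Given a prime $p$ and $a\in\{0,\dots,p-1\}$, define
$v_a\colon\x\to\{0,\dots,p-1\}$ by
\[
  v_a(x_i)=a^i \bmod p .
\]

\begin{lemma}\label{lem:hash}
Let $A$ be a set of pairs of distinct monomials of individual degree at most
$\delta$. If $p>\delta$ and $p>n\abs{A}$, then some $v_a$ separates every pair in $A$.
\end{lemma}

\begin{proof}
If $v_a$ fails on a pair with exponent vectors $e\ne e'$, then $a$ is a root of
$\sum_{i=1}^n(e_i-e'_i)z^i$ modulo $p$. This polynomial is nonzero modulo $p$, because
$p>\delta$. So each pair excludes at most $n$ of the $p$ values of $a$.
\end{proof}

\section{Hitting set for ROABP: Theorem~\ref{thm:main}}\label{sec:main}

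Fix a nonzero polynomial $C$ of individual degree at most $\delta$, computed by an
$s$-sparse-factor ROABP of width $w$.

\begin{definition}[Lightest monomials]
For a weight function $u$, let $\M(u)$ be the set of monomials of $C$ whose weight is
minimum among the monomials of $C$. We call $u$ \emph{isolating} if $\abs{\M(u)}=1$.
\end{definition}

The set $\M(u)$ is never empty. A last coordinate only breaks ties, so
$\M((u,v))\subseteq\M(u)$. Isolation preserves nonzeroness for the usual reason.

\begin{observation}\label{obs:isolate}
Let $u\colon\x\to\Zp^k$ be isolating, and let $\mathbf t$ be a tuple of $k$ new
variables. Then $C$ stays nonzero under the substitution
$x_i\mapsto\mathbf t^{u(x_i)}$.
\end{observation}

\begin{proof}
Each monomial $m$ is sent to $\mathbf t^{u(m)}$. No other monomial of $C$ has the
same image as the lightest one.
\end{proof}

The next lemma contains all the linear algebra in the proof.

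\begin{lemma}[Few pieces]\label{lem:pieces}
Let $I$ be an interval. If $u$ separates $\M(u)_I$, then $\abs{\M(u)_I}\le w^2$.
\end{lemma}

\begin{proof}
List $\M(u)_I$ as $g_1,\dots,g_\ell$ with $u(g_1)<\dots<u(g_\ell)$. For each $j$,
pick a monomial $h_j$ in the variables outside $\x_I$ such that $g_jh_j\in\M(u)$.
Consider the $\ell\times\ell$ matrix
\[
  \Gamma(i,j)=\coef_C(g_ih_j).
\]
Its diagonal entries are nonzero. If $i<j$, then $g_ih_j$ is strictly lighter than
$g_jh_j$, which is a lightest monomial of $C$, so $\Gamma(i,j)=0$. Thus $\Gamma$ is
triangular and has rank $\ell$.

Now write $C=P^{\top}QR$, where $Q=\prod_{j\in I}D_j$ and the vectors $P,R$ collect
the factors before and after $I$. The entries of $Q$ involve only $\x_I$, and those
of $P$ and $R$ involve only the other variables. Hence
\[
  \Gamma(i,j)=\sum_{\alpha,\beta\in[w]}
  \coef_{Q_{\alpha\beta}}(g_i)\cdot\coef_{P_\alpha R_\beta}(h_j).
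\]
So $\Gamma$ is a sum of $w^2$ matrices of rank at most one, and $\ell\le w^2$.
\end{proof}

We now alternate Lemmas~\ref{lem:hash} and~\ref{lem:pieces}. Put
\[
  K=\max\{s,w^4\},\qquad L=\lceil\log n\rceil ,
\]
and fix a prime $p$ with $\delta n^3K^2<p\le2\delta n^3K^2$, which exists by
Bertrand's postulate.

\begin{lemma}[Weight Construction]\label{lem:weights}
There are $a_0,\dots,a_L\in\{0,\dots,p-1\}$ such that $(v_{a_0},\dots,v_{a_L})$ is
isolating.
\end{lemma}

\begin{proof}
We choose the $a_r$ one at a time. Write $u_r=(v_{a_0},\dots,v_{a_{r-1}})$. We
maintain that
\begin{equation}\label{eq:inv}
  \abs{\M(u_r)_I}\le K\qquad\text{for every interval $I$ with }\abs{I}\le2^r .
\end{equation}
This holds for the empty weight function $u_0$, since a single layer has at most $s$
monomials.

\emph{Iteration $r$, for $0\le r\le L$.} There are at most $n^2$ sets in
\eqref{eq:inv}, each containing at most $K^2$ pairs. By Lemma~\ref{lem:hash}, some
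$v_{a_r}$ separates all of these sets. Then so does $u_{r+1}=(u_r,v_{a_r})$. Since
$\M(u_{r+1})\subseteq\M(u_r)$, we get that
\begin{equation}\label{eq:sep}
  u_{r+1}\text{ separates }\M(u_{r+1})_I
  \qquad\text{for every interval $I$ with }\abs{I}\le2^r .
\end{equation}
By Lemma~\ref{lem:pieces}, each set in \eqref{eq:sep} has at most $w^2$ elements. An
interval with at most $2^{r+1}$ layers is a disjoint union of at most two such
intervals, and a piece on it is the product of the pieces on them. So it has at most
$w^4\le K$ pieces, which is \eqref{eq:inv} for $r+1$.

In iteration $L$ we have $2^L\ge d$, so \eqref{eq:sep} applies to $I=[d]$. It says
that the monomials in $\M(u_{L+1})$ have distinct weights. By definition they all
have the same weight, so there is only one.
\end{proof}

The hitting set tries every choice of $a_0,\dots,a_L$.

\begin{restated}
Over any field, the $n$-variate polynomials of individual degree at most $\delta$
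computed by $s$-sparse-factor ROABPs of width $w$ have a hitting set that can be
generated in time $\poly(n,w,s,\delta)^{\log n}$.
\end{restated}

\begin{proof}
Let $\Omega$ be a set of $n\delta p$ nonzero field elements. If $\F$ is too small,
take them from an extension, which exhaustive search finds in time
$\poly(n\delta p)$. Let $\Hit$ consist of the points whose $i$-th coordinate is
\[
  \prod_{r=0}^{L}\tau_r^{\,(a_r^{\,i}\bmod p)}\qquad(i\in[n]),
\]
for all $a_0,\dots,a_L\in\{0,\dots,p-1\}$ and all $\tau_0,\dots,\tau_L\in\Omega$.
This set depends on neither the program nor its variable order.

Take the $a_r$ given by Lemma~\ref{lem:weights}. By Observation~\ref{obs:isolate},
the substitution $x_i\mapsto\prod_r t_r^{v_{a_r}(x_i)}$ turns $C$ into a nonzero
polynomial in $t_0,\dots,t_L$. Its degree in each $t_r$ is at most
$n\delta(p-1)<\abs{\Omega}$, so it is nonzero at some point of the grid
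$\Omega^{L+1}$. Hence $\Hit$ hits $C$.

Finally, $\abs{\Hit}\le(n\delta p^2)^{L+1}=\poly(n,w,s,\delta)^{\log n}$. The prime
$p$ and each point of $\Hit$ can be computed in time $\poly(n,w,s,\delta)$.
\end{proof}

Setting $s=\delta+1$ gives Theorem~\ref{thm:main} as stated in the introduction.

\section{Discussion}

Doubling is not essential. For an integer $b\ge2$, put $K=\max\{s,w^{2b}\}$ and
$L=\lceil\log_b n\rceil$, and replace $2^r$ by $b^r$. An interval with at most
$b^{r+1}$ layers splits into at most $b$ intervals with at most $b^r$ layers each. So
the same proof gives a hitting set of size $(n\delta s w^b)^{O(1+\log n/\log b)}$.
For ordinary ROABPs with $w\ge2$, the choice
$b=\max\{2,\lfloor\log(n\delta)/\log w\rfloor\}$ yields size
\[
  (nw\delta)^{O\left(1+\frac{\log n}{\max\{1,\ \log\log(n\delta)-\log\log w\}}\right)}
\]
over every field. Savings of this kind are due to Guo and Gurjar \cite{GG20}, who
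also obtain polynomial dependence on $\delta$ in zero or large characteristic. We
claim no new bound.

We have reproved the hitting set, and not the intermediate statement that a basis
can be isolated. That statement has uses of its own, for example in rank
concentration \cite{GKS17}. It would be interesting to know whether counting pieces
shortens those arguments as well.

The main question is still whether ROABPs have explicit hitting sets of polynomial
size. In the present proof every round costs only a polynomial factor, so the entire
loss comes from the number of rounds.

\end{document}
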